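\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\D{\mathcal{D}}
\newcommand\co{\operatorname{co}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\title[The geometric Paley--Wiener theorem in Dunkl analysis]
{A short proof of the geometric Paley--Wiener theorem in Dunkl analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the geometric Paley--Wiener theorem for the Dunkl transform. It reduces the problem to the classical Paley--Wiener theorem by means of one estimate, for the powers of a Dunkl operator acting on ordinary exponentials. The proof is valid for all finite reflection groups and settles a conjecture of de Jeu. As a consequence, the support theorem of Amri, Anker and Sifi for Dunkl translations holds without its crystallographic hypothesis.
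\end{abstract}

\maketitle

\section{Introduction}
\label{section_introduction}

The Dunkl transform is a deformation of the Fourier transform on $\R^N$, attached to a finite reflection group $G$ and to a multiplicity $k$. It arises from the differential--difference operators of \cite{D1}. Accounts of the theory can be found in \cite{A, RV}.

De Jeu \cite[Conjecture 4.1]{J2} conjectured that the Paley--Wiener theorem holds for this transform and for every $G$--invariant convex compact set. He proved it for balls, for positive integer multiplicities and, when $G$ is crystallographic, for intersections of convex hulls of orbits. (For gaps in earlier attempts at the general case, see \cite{J3}.) Amri, Anker and Sifi \cite[Theorem 3.1 and Corollary 3.2]{AAS} then obtained all invariant convex compact neighborhoods of the origin, for $G$ crystallographic and $k\ge0$. Their proof takes place in the trigonometric theory. It relies on Opdam's analysis of the Cherednik transform \cite{O}, on a series expansion of its kernel and a shift of contour, and on the limit transition to the rational theory carried out in \cite{J2}. The noncrystallographic case is stated as an open problem in \cite[Problem 3.14]{A}, and we know of no earlier solution.

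In Section \ref{section_PaleyWiener} we prove the theorem directly, for every $G$. Besides the basic properties of the Dunkl transform, we need only the classical Paley--Wiener theorem. The strategy is to locate the support of a function by the growth of the iterated Dunkl derivatives of its transform. It goes back to Bang \cite{Ba} in the Fourier case (see also \cite{AJ2}), and Andersen and de Jeu \cite{AJ1} carried it out for the Dunkl transform in dimension $1$. They suggested that it might work in higher dimension, for balanced sets, if the combinatorics of the iterates could be controlled. Our contribution is Lemma \ref{key}, which bounds these iterates without expanding them.

Section \ref{section_support} contains an application to generalized translations. The description of their support in \cite[Theorem 5.1\,(ii)]{AAS} extends to all finite reflection groups.

\section{Background}
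\label{section_background}

This section fixes the notation and lists the known results that we use. Those concerning the Dunkl transform come from \cite{D2, J1} and are collected in \cite[Section 2]{J2}.

Let $R\subset\R^N$ be a reduced root system, not necessarily crystallographic, with positive subsystem $R^+$ and reflection group $G$. Let $k:R\to[0,+\infty)$ be $G$--invariant. The lengths of the roots affect neither the Dunkl operators nor the Dunkl transform, so we assume that $|\alpha|=1$ for all $\alpha\in R$. The reflections are then given by $\sigma_\alpha.x=x-2\,\langle\alpha,x\rangle\,\alpha$, and the Dunkl operator in the direction $\eta\in\R^N$ by
$$
T_\eta f(x)=\partial_\eta f(x)
+\sum_{\alpha\in R^+}k(\alpha)\,\langle\alpha,\eta\rangle\,
\frac{f(x)-f(\sigma_\alpha.x)}{\langle\alpha,x\rangle}\,.
$$
The quotient equals $2\int_0^1\partial_\alpha f(x-2t\langle\alpha,x\rangle\alpha)\,dt$. Hence $T_\eta$ is a continuous operator on the Fr\'echet space $\mathcal{C}^\infty(\R^N)$, and it preserves the Schwartz space $\mathcal{S}(\R^N)$.

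The Dunkl kernel $E(\lambda,\,\cdot\,)$ is the solution of $T_\eta f=\langle\lambda,\eta\rangle f$ $(\eta\in\R^N)$ with $f(0)=1$. It is entire on $\C^N\times\C^N$, with $E(\lambda,x)=E(x,\lambda)$ and $E(-\lambda,x)=E(\lambda,-x)$, and
\begin{equation}\label{kernel}
|E(\lambda,x)|\le\sqrt{|G|}\;\max_{g\in G}\,e^{\langle\Re\lambda,\,g.x\rangle}
\qquad\forall\;\lambda\in\C^N,\;\forall\;x\in\R^N.
\end{equation}
Set $w(x)=\prod_{\alpha\in R^+}|\langle\alpha,x\rangle|^{2k(\alpha)}$ and $c=\int_{\R^N}e^{-|x|^2/2}\,w(x)\,dx$. The Dunkl transform
$$
\D f(\xi)=\frac1c\int_{\R^N}f(x)\,E(-i\xi,x)\,w(x)\,dx
$$
has the following properties.
\begin{itemize}
\item[(i)] (\textit{Inversion}) $\D$ is a bijection of $\mathcal{S}(\R^N)$, and $\D^{-1}h(x)=\D h(-x)$.
\item[(ii)] (\textit{Plancherel}) $\D$ preserves the inner product of $L^2(\R^N,w(x)dx)$.
\item[(iii)] (\textit{Intertwining}) For $f\in\mathcal{S}(\R^N)$ and $\eta\in\R^N$,
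$$
\D(T_\eta f)=i\,\langle\eta,\,\cdot\,\rangle\,\D f
\qquad\text{and}\qquad
\D(\langle\eta,\,\cdot\,\rangle f)=i\,T_\eta\,\D f\,.
$$
\end{itemize}

Given a nonempty convex compact set $C\subset\R^N$, put $\chi(\xi)=\max_{x\in C}\langle x,\xi\rangle$. We write $\mathcal{C}_C^\infty(\R^N)$ for the space of smooth functions supported in $C$, and $\mathcal{H}_\chi(\C^N)$ for the space of entire functions $h$ satisfying
$$
\sup_{\xi\in\C^N}\,(1+|\xi|)^M\,e^{-\chi(\Im\xi)}\,|h(\xi)|<+\infty
\qquad\forall\;M\in\N\,.
$$
Finally, let $e_x(\xi)=e^{-i\langle\xi,x\rangle}$ denote the ordinary exponentials.
\begin{itemize}
\item[(iv)] (\textit{Classical Paley--Wiener theorem} \cite[Theorem 7.3.1]{H}) Every $h\in\mathcal{H}_\chi(\C^N)$ can be written as $h=\int_C\varphi(x)\,e_x\,dx$ with $\varphi\in\mathcal{C}_C^\infty(\R^N)$. In particular, the restriction of $h$ to $\R^N$ is a Schwartz function.
\end{itemize}

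\section{The geometric Paley--Wiener theorem}
\label{section_PaleyWiener}

Throughout this section, $C$ is a nonempty $G$--invariant convex compact subset of $\R^N$, and $\|\cdot\|_\infty$ is the supremum norm on $\R^N$.

\begin{theorem}[Geometric Paley--Wiener Theorem]\label{PaleyWiener}
For every finite reflection group $G$ and every multiplicity $k\ge0$, the Dunkl transform is a linear isomorphism from $\mathcal{C}_C^\infty(\R^N)$ onto $\mathcal{H}_\chi(\C^N)$.
\end{theorem}

The proof rests on the following estimate. The difference part of $T_\eta$ spreads the frequency $x$ of $e_x$ over the chords $[\sigma_\alpha.x,x]$. These chords stay in $C$, and their interior points are closer to the origin than $x$. The difference part is therefore as small as we wish, when measured against a steep enough radial weight. This is the familiar renorming device for Volterra operators \cite{Bi}.

\begin{lemma}\label{key}
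Let $\ell(x)=b+\langle\eta,x\rangle$ be a real affine function with $|\ell|\le1$ on $C$, and let $L=b+i\,T_\eta$. For every $r>1$, there exists $s>0$ such that
\begin{equation}\label{iterates}
\|L^ne_x\|_\infty\le r^n\,e^{s|x|^2}
\qquad\forall\;x\in C,\;\forall\;n\in\N\,.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in C$ and $\alpha\in R^+$, write $x=x_\alpha+a_\alpha\,\alpha$, where $a_\alpha=\langle\alpha,x\rangle$ and $x_\alpha\perp\alpha$. The points $x_\alpha+t\alpha$ with $|t|\le|a_\alpha|$ form the segment joining $\sigma_\alpha.x$ to $x$, so they belong to $C$. Since
$$
e_x(\xi)-e_x(\sigma_\alpha.\xi)
=e_x(\xi)-e_{\sigma_\alpha.x}(\xi)
=-\,i\,\langle\alpha,\xi\rangle\int_{-a_\alpha}^{a_\alpha}e_{x_\alpha+t\alpha}(\xi)\,dt\,,
$$
we have
\begin{equation}\label{chords}
L\,e_x=\ell(x)\,e_x
+\sum_{\alpha\in R^+}k(\alpha)\,\langle\alpha,\eta\rangle
\int_{-a_\alpha}^{a_\alpha}e_{x_\alpha+t\alpha}\,dt\,.
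\end{equation}
For $0\le t\le|a_\alpha|$, we have $|x|^2-|x_\alpha\pm t\alpha|^2=a_\alpha^2-t^2\ge(|a_\alpha|-t)^2$. Hence, for every $s>0$,
\begin{equation}\label{gauss}
\int_{-|a_\alpha|}^{|a_\alpha|}e^{s|x_\alpha+t\alpha|^2}\,dt
\,\le\,2\,e^{s|x|^2}\int_0^{+\infty}e^{-su^2}\,du
\,=\,\sqrt{\pi/s}\;e^{s|x|^2}.
\end{equation}

Set $\kappa=\sum_{\alpha\in R^+}|k(\alpha)\langle\alpha,\eta\rangle|$ and choose $s$ so large that $1+\kappa\sqrt{\pi/s}\le r$. We prove \eqref{iterates} by induction, the case $n=0$ being clear. Assume that it holds for $n$, at all points of $C$, and apply $L^n$ to \eqref{chords}. This operator commutes with the integrals, because it is continuous on $\mathcal{C}^\infty(\R^N)$ and $y\mapsto e_y$ is continuous with values in that space. By the induction hypothesis and \eqref{gauss},
$$
\|L^{n+1}e_x\|_\infty
\le r^n\bigl(\,|\ell(x)|+\kappa\sqrt{\pi/s}\,\bigr)\,e^{s|x|^2}
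\le r^{n+1}\,e^{s|x|^2}.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{PaleyWiener}]
That $\D$ maps $\mathcal{C}_C^\infty(\R^N)$ injectively into $\mathcal{H}_\chi(\C^N)$ is well known \cite[Corollary 4.10]{J1}, and we recall why. If $f\in\mathcal{C}_C^\infty(\R^N)$, then $\D f$ is entire, and $|\D f(\xi)|\le\operatorname{const.}\,e^{\chi(\Im\xi)}$ by \eqref{kernel}. The functions $T_\eta^Mf$ are also supported in $C$, so by (iii) the same kind of bound holds for $\langle\eta,\xi\rangle^M\,\D f(\xi)$. Thus $\D f\in\mathcal{H}_\chi(\C^N)$. Injectivity follows from (i).

Conversely, let $h\in\mathcal{H}_\chi(\C^N)$. By (iv) and (i), there is $f\in\mathcal{S}(\R^N)$ with $\D f=h$ on $\R^N$. It is enough to show that $f(x_0)=0$ for every $x_0\notin C$, since the entire functions $\D f$ and $h$ will then agree on $\C^N$.

As $C$ is convex and compact, there is a real affine function $\ell(x)=b+\langle\eta,x\rangle$ such that $|\ell|\le1$ on $C$ and $\ell(x_0)>1$. Fix $r$ with $1<r<\ell(x_0)$, and let $L$ and $s$ be as in Lemma \ref{key}. Write $h=\int_C\varphi(x)\,e_x\,dx$ as in (iv). As before, $L^n$ commutes with the integral, so that
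\begin{equation}\label{growth}
\|L^nh\|_\infty\le A\,r^n\quad\forall\;n\in\N\,,
\qquad\text{where}\quad
A=\int_C|\varphi(x)|\,e^{s|x|^2}\,dx\,.
\end{equation}
On the other hand, $L^nh=\D(\ell^nf)$ by (iii). The Plancherel formula now gives
$$
\int_{\R^N}\Bigl(\frac{\ell}{r}\Bigr)^{2n}|f|^2\,w\,dx
\,=\,r^{-2n}\int_{\R^N}(L^{2n}h)\,\overline{h}\,w\,d\xi
\,\le\,A\int_{\R^N}|h|\,w\,d\xi\,.
$$
The right hand side is finite and does not depend on $n$. Letting $n\to+\infty$, we see that $|f|^2w$ vanishes almost everywhere on the open half--space $\{\ell>r\}$, which contains $x_0$. Since $f$ is continuous and $w>0$ almost everywhere, $f(x_0)=0$.
\end{proof}

The passage from \eqref{growth} to the support of $f$ is the argument of \cite[Section 3]{AJ1}. Using affine functions, rather than linear ones, allows us to treat sets $C$ which are not symmetric about the origin.

Theorem \ref{PaleyWiener} contains \cite[Corollary 3.2]{AAS}, where $G$ is crystallographic and $C$ is a neighborhood of the origin. It also contains \cite[Theorem 3.1]{AAS}, which is the case of the bounded polar sets
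$$
C_\Lambda=\{\,x\in\R^N\mid\langle x,g.\Lambda\rangle\le1\;\;\forall\;g\in G\,\}\,.
$$
De Jeu's conjecture allows complex multiplicities, and these require only a small change.

\begin{corollary}\label{complex}
Theorem \ref{PaleyWiener} holds for every $G$--invariant function $k:R\to\C$ with $\Re k\ge0$.
\end{corollary}

\begin{proof}
In this generality $c\ne0$, and all the facts in Section \ref{section_background} remain true except (ii); see \cite[Section 2]{J2}. Lemma \ref{key} and its proof are valid for any complex $k$. So only the use of the Plancherel formula has to be replaced. By continuity of $f$, we may assume that $x_0\notin C$ lies on no reflecting hyperplane. Choose $\theta\ge0$ smooth, with compact support disjoint from these hyperplanes, and with $\theta(x_0)>0$. Then $\psi=\theta\,\overline{f\,w}$ is smooth and compactly supported. By (i) and Fubini's theorem,
$$
\int_{\R^N}\ell^{2n}\,\theta\,|f\,w|^2\,dx
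=\int_{\R^N}\ell^{2n}f\,\psi\,w\,dx
=\int_{\R^N}L^{2n}h(\xi)\,\D\psi(-\xi)\,w(\xi)\,d\xi\,.
$$
This is $O(r^{2n})$ by \eqref{growth}, which forces $f(x_0)=0$ as above.
\end{proof}

\section{The support of generalized translations}
\label{section_support}

We return to $k\ge0$. For $x,y\in\R^N$, the Dunkl translation $\tau_x$ defines a distribution $\gamma_{x,y}$ by
$$
\langle\gamma_{x,y},f\rangle=(\tau_xf)(y)
=\frac1c\int_{\R^N}\D f(\xi)\,E(i\xi,x)\,E(i\xi,y)\,w(\xi)\,d\xi\,.
$$
Let $\overline{\Gamma_+}$ be the closed positive chamber, $x_+$ the point of $G.x$ in $\overline{\Gamma_+}$, and $g_0$ the longest element of $G$, so that $(-x)_+=-g_0.x_+$. We write $u\preccurlyeq v$ if $v-u$ is a nonnegative combination of positive roots or, equivalently, if $\langle\lambda,u\rangle\le\langle\lambda,v\rangle$ for all $\lambda\in\overline{\Gamma_+}$.

The next result is \cite[Theorem 5.1\,(ii)]{AAS} when $G$ is crystallographic. The argument is the one given there, with Theorem \ref{PaleyWiener} as its input.

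\begin{theorem}\label{support}
For every finite reflection group $G$, each point $z$ in the support of $\gamma_{x,y}$ satisfies
$$
z_+\preccurlyeq x_++y_+\,,\qquad
x_++g_0.y_+\preccurlyeq z_+\,,\qquad
y_++g_0.x_+\preccurlyeq z_+\,.
$$
\end{theorem}

\begin{proof}
Let $B$ be the closed unit ball and $C^x=\co(G.x)$. Choose $\phi\in\mathcal{C}_B^\infty(\R^N)$ with $\D\phi(0)=1$. For $\varepsilon>0$, the function
$$
\Phi_\varepsilon(x,y,z)=\frac1{c^2}\int_{\R^N}
\D\phi(\varepsilon\xi)\,E(i\xi,x)\,E(i\xi,y)\,E(i\xi,z)\,w(\xi)\,d\xi
$$
is symmetric in $x,y,z$. By Fubini's theorem and dominated convergence, $\gamma_{x,y}$ is the weak limit of $\Phi_\varepsilon(x,y,-z)\,w(z)\,dz$ as $\varepsilon\to0$.

By \eqref{kernel}, the function $\xi\mapsto\D\phi(\varepsilon\xi)\,E(i\xi,x)\,E(i\xi,y)$ belongs to the Paley--Wiener space of the invariant convex compact set $-(C^x+C^y+\varepsilon B)$. According to Theorem \ref{PaleyWiener}, this set contains the support of $\Phi_\varepsilon(x,y,\,\cdot\,)$. By symmetry, $\Phi_\varepsilon(x,y,-z)\ne0$ therefore implies
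$$
z\in C^x+C^y+\varepsilon B\,,\qquad
x\in C^z+C^{-y}+\varepsilon B\,,\qquad
y\in C^z+C^{-x}+\varepsilon B\,.
$$
For $\lambda\in\overline{\Gamma_+}$, the maximum of $\langle\lambda,\,\cdot\,\rangle$ on $C^v$ is $\langle\lambda,v_+\rangle$. Hence these inclusions imply that the three numbers
$$
\langle\lambda,z_+-x_+-y_+\rangle\,,\qquad
\langle\lambda,x_++g_0.y_+-z_+\rangle\,,\qquad
\langle\lambda,y_++g_0.x_+-z_+\rangle
$$
are at most $\varepsilon|\lambda|$. If a point $z_0$ violates the conclusion of the theorem, one of these numbers is positive at $z=z_0$, for some $\lambda\in\overline{\Gamma_+}$. It depends continuously on $z$, so $\Phi_\varepsilon(x,y,-z)$ vanishes on a fixed neighborhood of $z_0$ for all small $\varepsilon$. Then $\gamma_{x,y}$ vanishes on that neighborhood too.
\end{proof}

\end{document}
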